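# The Inviscid Limit of the Magnetohydrodynamic Burgers Equations at Arbitrary Prandtl Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** The magnetohydrodynamic Burgers equations split into two Burgers equations when the magnetic Prandtl number $P$ equals one. We prove that the resulting explicit solution is the limit of vanishing dissipation for every $P>0$, provided the magnetic field does not change sign. The initial fields may be arbitrarily large, and the result holds for all times. For an antisymmetric field reversal there is a sharp transition. The same solution is obtained for $P\le1$, whereas for $P>1$ the current sheet reflects Alfvén waves. For sub-Alfvénic inflow we find the reflection coefficient and the limit in closed form.

---

Much of what is known about Burgers turbulence rests on the Hopf–Cole transformation [1]. It gives the inviscid limit as a minimum principle, which remains valid after shocks have formed. Magnetohydrodynamic (MHD) versions of the Burgers equation were introduced by Yanase [2], Fleischer and Diamond [3], and Olesen [4]. In [3,4] the equations are solved exactly when the viscosity equals the magnetic diffusivity. As Olesen points out, real conducting fluids are far from this case. Here we ask what remains of the solution when the two coefficients differ.

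Unequal coefficients were treated by renormalized perturbation theory in [3]. Jin, Wang and Xiong [5] proved large-time stability of constant states, rarefaction waves and viscous shocks. The exact solutions used by David and Galtier [6] to study the inviscid limit again have equal coefficients. General theorems that identify a vanishing viscosity limit, such as [7,8], assume strict hyperbolicity, small total variation, and a viscosity matrix commuting with the derivative of the flux. None of these assumptions holds here. Moreover, for quadratic fluxes the admissible shocks can depend on the viscosity matrix [9]. To our knowledge, the limit for general large data has not been identified for any $P\neq1$.

The equations for the velocity $v(t,y)$ and the transverse field $B(t,y)$ are

$$v_t+vv_y+BB_y=\nu v_{yy},\qquad B_t+(vB)_y=\eta B_{yy},\tag{1}$$

where subscripts $t,y$ denote derivatives and $P=\nu/\eta$. Put $z^\pm=v\pm B$. There are potentials $\phi^\pm$ with

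$$\phi^\pm_y=z^\pm,\qquad \phi^\pm_t+\tfrac12(z^\pm)^2=G^\pm\equiv\nu v_y\pm\eta B_y,\tag{2}$$

and initial values $\phi_0^\pm(y)=\int_0^y(v_0\pm B_0)$. We omit the label $\pm$ when a statement holds for both signs.

Throughout, $v_0$ and $B_0$ are fixed. We assume that they differ by $L^2$ functions from smooth functions which are constant for $y\le-1$ and for $y\ge1$. This includes localized fields, uniform backgrounds and steps. The $L^2$ norm in $y$ is written $\|\cdot\|$.

We need the energy balance relative to time-independent fields $\tilde v,\tilde B$. With $V=v-\tilde v$, $W=B-\tilde B$ and

$$e=V^2+W^2,\qquad Q=\tfrac16\sum_\pm(z^\pm-\tilde z^\pm)^2(2z^\pm+\tilde z^\pm),$$

it reads

$$e_t+Q_y+\tilde v_ye+2\tilde B_yVW=2V(\nu V_{yy}+F_1)+2W(\eta W_{yy}+F_2).\tag{3}$$

Here $F_1=\nu\tilde v_{yy}-\tilde v\tilde v_y-\tilde B\tilde B_y$ and $F_2=\eta\tilde B_{yy}-(\tilde v\tilde B)_y$. Take for $\tilde v,\tilde B$ the smooth functions just mentioned. For $\nu,\eta\le1$, Gronwall's inequality gives

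$$\sup_{t\le T}\int e\,dy+\int_0^T\!\!\int(\nu v_y^2+\eta B_y^2)\,dy\,dt\le C,\tag{4}$$

and hence

$$|\phi(t,y)-\phi(t,x)|\le C\big(|y-x|^{1/2}+|y-x|\big),\qquad \int_0^T\|G\|^2dt\le C(\nu+\eta).\tag{5}$$

These constants depend only on the data and on $T$. By (4), the usual local solution of the semilinear parabolic system (1) is global. It is unique, and smooth for $t>0$. The induction equation is linear in $B$ and preserves the condition $B\ge0$. It also does so on a half-line at whose end $B$ vanishes.

For $P=1$ we have $G=\nu z_y$, and the solution in [3,4] gives $\phi^\pm\to H^\pm$ as $\nu\to0$, where

$$H^\pm(t,y)=\min_x\Big[\phi_0^\pm(x)+\frac{(y-x)^2}{2t}\Big].\tag{6}$$

To state the results for other values of $P$, define

$$k=\sqrt{\max(1,\,2P-1)},\qquad r=\frac{k-1}{k+1}.\tag{7}$$

In (A) and (B) we let $\nu,\eta\to0$ at fixed $P$. Convergence means that the potentials converge locally uniformly on $t\ge0$, and that their $y$-derivatives converge in $L^p_{\rm loc}$ for every $p<4$.

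**(A)** *If $B_0\ge0$, then $\phi^\pm\to H^\pm$ for every $P>0$.*

**(B)** *Let $v_0,B_0$ be odd, with $B_0\ge0$ for $y<0$. If $P\le1$, then $\phi^\pm\to H^\pm$. If $P>1$, then $\phi^+\to H^+$, and if in addition $v_0\le B_0$ for $y<0$, then*

$$\phi^-(t,y)\to\min\Big\{H^-(t,y),\ \inf_{0\le s<t}\Big[r^2H^+(s,0)+\frac{y^2}{2(t-s)}\Big]\Big\}.\tag{8}$$

*For every $P>1$ there are smooth, compactly supported data for which this limit differs from $H^-$.*

**(C)** *If $\inf B_0>0$ and $v_0',B_0'\in L^2$, then for all $0<\eta\le\nu\le1$,*

$$\sup_{t\le T,\ y}|\phi^\pm-H^\pm|\le C\nu^{1/4},\tag{9}$$

*with $C$ independent of $\nu$ and $\eta$. In particular, $P$ may tend to infinity.*

We begin with two estimates that replace the Hopf–Cole transformation. Let $\phi^h$ be a mollification of $\phi$ in $y$ on the scale $h$. By (2) and Jensen's inequality,

$$\phi^h_t+\tfrac12(\phi^h_y)^2\le Ch^{-1/2}\|G\|.$$

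Integrate along a straight line, use (5), and take $h=(\nu+\eta)^{1/2}$. For $s<t\le T$ this gives

$$\phi(t,y)\le\phi(s,x)+\frac{(y-x)^2}{2(t-s)}+C(\nu+\eta)^{1/4}.\tag{10}$$

Thus $H$ is always an upper bound in the limit, and the problem is the lower bound.

Fix $(t_1,y_1)$ and set $K=(y-y_1)^2/[2(t_1-t)]$ for $t<t_1$, so that $K_t=K_y^2/2$. Given a function $\Phi$ and a constant $a>0$, put $\psi=\Phi+K$ and $\rho=\exp(-\psi/a)$. One integration by parts gives

$$a\frac{d}{dt}\int\rho\,dy=-\int\rho\,\big(\tfrac12\psi_y^2+S\big)\,dy,\qquad S=\Phi_t+\tfrac12\Phi_y^2-a\Phi_{yy}.\tag{11}$$

These estimates suffice for (C). Under its hypotheses $v_y\in L^1(0,T;L^\infty)$ for fixed $\nu,\eta$, so $B$ stays bounded away from zero. Choose

$$a=\tfrac12(\nu+\eta),\qquad b=\tfrac12(\nu-\eta),\qquad \ell=\log B,\qquad \Phi=\phi+b\ell.$$

The logarithmic shift is analogous to the effective velocity of Bresch and Desjardins [10]. From (2) and $\ell_t+v\ell_y+v_y=\eta(\ell_{yy}+\ell_y^2)$ we find, for both signs,

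$$S=-b^2\ell_{yy}+b(a-\tfrac12b)\ell_y^2.$$

After another integration by parts, the bracket in (11) becomes

$$\tfrac12\psi_y^2-\frac{b^2}{a}\psi_y\ell_y+b(a-\tfrac12b)\ell_y^2.$$

This form is nonnegative because $0\le b\le a$. Hence $\int\rho\,dy$ does not increase.

At time zero, (5) and $\inf B_0>0$ give $\int\rho\,dy\le C\exp(-H(t_1,y_1)/a)$. At time $t=t_1-a$, keep only the interval $|y-y_1|\le a^2$. There $\phi+K\le\phi(t,y_1)+Ca$, and the mean of $B$ is at most $C/a$. Jensen's inequality for $B^{-b/a}$ then gives $\int\rho\,dy\ge C^{-1}a^3\exp(-\phi(t,y_1)/a)$. Therefore

$$\phi(t,y_1)\ge H(t+a,y_1)-Ca(1+|\log a|).$$

The function $H$ inherits the modulus of continuity (5), so the semigroup property of (6) gives $H(t+a,y_1)\ge H(t,y_1)-Ca^{1/3}$. Together with (10), this proves (C).

From now on $P$ is arbitrary but fixed. We first show that strong limits exist along subsequences. By (5) and the bound $|\phi^h_t|\le C/h+Ch^{-1/2}\|G\|$ for $h\le1$, the potentials are locally bounded and equicontinuous. By (4), $z_yG$ is bounded in $L^1$. Integrate the identity

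$$\big(\tfrac12\phi z^2\big)_t+\big(\tfrac13\phi z^3-\phi zG\big)_y=\tfrac1{12}z^4-\tfrac12z^2G-\phi z_yG$$

against the fourth power of a cutoff in $y$. Young's inequality shows that $z$ is bounded in $L^4_{\rm loc}$.

For a function $g(\xi)$, let $q$ be its flux, defined by $q'=\xi g'$. Then

$$g(z)_t+q(z)_y=(g'(z)G)_y-g''(z)z_yG.\tag{12}$$

For compactly supported $g\in C^2$, Murat's lemma shows that (12) is compact in $H^{-1}_{\rm loc}$. Also $z_t+(z^2/2)_y\to0$ in that space. The div–curl lemma [11] gives, for the Young measure of a subsequence,

$$\langle\xi q-\tfrac12\xi^2g\rangle=\langle\xi\rangle\langle q\rangle-\tfrac12\langle\xi^2\rangle\langle g\rangle.$$

Fix a smooth, even, compactly supported cutoff $\chi$, equal to one near zero and nonincreasing in $|\xi|$. Take $g=\frac12\xi^2\chi(\xi/n)$ and let $n\to\infty$. We obtain

$$\langle\xi^4\rangle-4\langle\xi\rangle\langle\xi^3\rangle+3\langle\xi^2\rangle^2=0.$$

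The left side is half the mean of $(\xi-\xi')^4$ over two independent samples. The Young measure is therefore a point mass, and the subsequence converges in $L^p_{\rm loc}$ for $p<4$.

It remains to identify every subsequential limit. Such a limit satisfies $\phi_t+\phi_y^2/2=0$ almost everywhere, and it satisfies (10) without the error term. Define

$$M(t)=\min_y\,[\phi(t,y)+K(t,y)],\qquad 0\le t<t_1.$$

This function is continuous, with $M(0)=H(t_1,y_1)$ and $M(t)\le\phi(t,y_1)$. The lower bound will follow if $M$ does not decrease.

We first exclude a singular decrease of $M$. Apply (11) before the limit, with $a=\eta$ and $\Phi=\phi$, so that $S=(\nu-\eta)v_y$. For $\theta=\rho^{1/2}$, the bound $\sup\theta^2\le\|\theta\|\,\|\theta_y\|$ gives

$$\eta\frac{d}{dt}\|\theta\|^2\le-2\eta^2\|\theta_y\|^2+|\nu-\eta|\,\|v_y\|\,\|\theta\|^{3/2}\|\theta_y\|^{1/2}\le C\big(\eta\|v_y\|^2\big)^{2/3}\|\theta\|^2.$$

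By (4), the last coefficient is bounded in $L^{3/2}(0,t_1)$. Let $\kappa$ be a weak limit of it. By (5) and Laplace's method, $-\eta\log\|\theta\|^2\to M$. Hence $M(t)+\int_0^t\kappa$ is nondecreasing. It follows that $M$ is differentiable almost everywhere and

$$M(t)-M(s)\ge\int_s^tM'(\tau)\,d\tau.\tag{13}$$

The sign of $M'$ is controlled by the entropy productions of the limit,

$$\mu[g]=-g(z)_t-q(z)_y.$$

Let $m$ be a weak limit of the measures $z_yG\,\delta(\xi-z)\,dt\,dy\,d\xi$. It has finite total variation for $t\le T$. By (12),

$$\mu[g]=\int g''(\xi)\,m(\cdot,d\xi)\tag{14}$$

for compactly supported $g$. Approximation by $g(\xi)\chi(\xi/n)$ extends (14) to every $g\in C^2$ with bounded $g''$. Write $\mu=\mu[\xi^2/2]$. Adding (12) for the two signs gives

$$\mu^++\mu^-=\lim 2(\nu v_y^2+\eta B_y^2)\ge0.\tag{15}$$

For $P\ne1$ the two terms need not be nonnegative separately, since one wave can supply energy to the other. Let $\mu_{\rm neg}$ be the negative part of $\mu$, and let $D_R(X)$ be the disc of radius $R$ about $X=(t,y)$. We call $X$ *regular* for $z$ if

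$$\mu_{\rm neg}(D_R(X))=o(R)\quad\text{as }R\to0.\tag{16}$$

We claim that *in an open set where $B$ has one sign, all points outside a set of zero length are regular for both $z^+$ and $z^-$.* Length means one-dimensional Hausdorff measure.

We use the structure theorem of De Lellis, Otto and Westdickenberg [12]. Let $u$ be bounded, and suppose that $g(u)_t+q(u)_y$ is a locally finite measure for every $g\in C^2$. (This is equivalent to the kinetic formulation used in [12], and $u$ need not solve the conservation law; see [13].) The theorem states that at every $X$ outside a set of zero length one of two things happens. Either $u$ has vanishing mean oscillation at $X$, or $u(X+R\,\cdot)$ converges in $L^1_{\rm loc}$, as $R\to0$, to a step across a line through the origin.

Our $z$ may be unbounded, so we apply the theorem to the truncations $T_Lz=\max(-L,\min(z,L))$. For almost every $L$, the $\xi$-marginal of $|m|$ has finite density at $\pm L$. The second derivative of $g\circ T_L$ is a bounded function plus point masses at $\pm L$. Mollifying $g\circ T_L$ in (14) therefore shows that $T_Lz$ satisfies the hypothesis. We fix a sequence of such $L$ tending to infinity.

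Let $\sigma$ be the $(t,y)$-marginal of $|m^+|+|m^-|$. Write $\mu[g]=\gamma[g]\sigma$ and $\mu=\gamma\sigma$, and put $g_{j,n}=\xi^j\chi(\xi/n)/j$ for $j=1,2$. Disintegrating $m$ in (14), and using (15), we have $\sigma$-almost everywhere

$$\gamma[g_{1,n}]\to0,\qquad\gamma[g_{2,n}]\to\gamma,\qquad\gamma^++\gamma^-\ge0.\tag{17}$$

We recall two facts about any Radon measure $\sigma$ in the plane [14, Theorem 2.56]. Apart from sets of zero length, its upper density $\limsup_{R\to0}\sigma(D_R(X))/R$ is finite, and this density vanishes on any given $\sigma$-null set.

Points of zero density are regular. So we need only consider points $X$ of positive finite upper density where (17) holds, where the structure theorem applies to all the chosen truncations, and which are $\sigma$-Lebesgue points of $\gamma^\pm$ and all $\gamma^\pm[g_{j,n}]$. If both $\gamma^\pm(X)\ge0$, the Lebesgue point property gives (16). Otherwise, by (17), $\gamma^+(X)$ and $\gamma^-(X)$ are nonzero and have opposite signs.

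Suppose the latter. Choose radii $R\to0$ along which $\sigma(X+R\,\cdot)/R$ tends to a measure $\sigma_\infty\ne0$ and all rescaled truncations converge. Their limits are the truncations of two functions $Z^\pm$ with values in $[-\infty,\infty]$, each of which is a constant or a step. For $g=g_{j,n}$, both $g(z)$ and $q(z)$ depend only on a truncation of $z$. Hence

$$-g(Z^\pm)_t-q(Z^\pm)_y=\gamma^\pm[g](X)\,\sigma_\infty.\tag{18}$$

For $j=2$ and large $n$, both coefficients on the right are nonzero. Thus $Z^+$ and $Z^-$ both jump, and they jump across the same line, which carries $\sigma_\infty$.

This line is not $t=0$. Indeed, $g_{j,n}(Z)\to\hat Z^j/j$, where $\hat Z=Z$ if $Z$ is finite and $\hat Z=0$ otherwise. On the line $t=0$, the case $j=1$ would show that $\hat Z$ has no jump, and $j=2$ would then give $\gamma(X)=0$.

So the line is $y=Ut$ for some $U$. The values $Z_l,Z_r$ on its left and right are finite. This is because the flux of $g_{2,n}$ at $\pm\infty$ is $\mp Cn^3$ with $C>0$, whereas the right side of (18) stays bounded. Letting $n\to\infty$ now gives

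$$Z^\pm_l+Z^\pm_r=2U,\qquad \operatorname{sign}(Z^\pm_l-Z^\pm_r)=\operatorname{sign}\gamma^\pm(X).$$

Therefore $Z_l^+-Z_l^-=-(Z_r^+-Z_r^-)\ne0$. This is a reversal of $B$, contrary to assumption, and the claim follows.

Next we show that $\phi$ has the correct one-sided behavior at regular points. *If $X_0=(t_0,y_0)$ is regular and*

$$\phi(X)\ge\phi(X_0)+p_0(t-t_0)+p(y-y_0)-o(|X-X_0|),$$

*then*

$$p_0+\tfrac12p^2\ge0.\tag{19}$$

The argument adapts that of [15]. Translations and Galilean transformations preserve (10) and (16). We may thus take $X_0=0$, $\phi(0)=0$ and $p=0$. Suppose that $p_0=-c<0$. For small $\epsilon>0$, work in a disc where $\phi+ct\ge-\epsilon|X|/2$, and set

$$\omega=\max(0,\ \delta-\phi-ct-\epsilon|X|).$$

For small $\delta$, this function is supported in $|X|\le2\delta/\epsilon$ and satisfies $\omega\le\delta$. It is continuous, with $\omega_t\in L^2$ and $\omega_y\in L^4$, so it is an admissible test function for $\mu$.

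On $\Omega=\{\omega>0\}$ we have $\omega_t=z^2/2-c+O(\epsilon)$ and $\omega_y=-z+O(\epsilon)$. Since $\iint\omega_t=0$,

$$\begin{aligned}\int\omega\,d\mu&=\iint\big[\omega_t(\tfrac12z^2+c)+\tfrac13\omega_yz^3\big]\\&=\iint_\Omega\big[-c^2-\tfrac1{12}z^4+O(\epsilon)(c+z^2+|z|^3)\big]\le-\tfrac12c^2|\Omega|,\end{aligned}$$

provided $\epsilon$ is small in terms of $c$. By (10), $\phi\le y^2/(2t)$ for $t>0$. Thus $\Omega$ contains a triangle $|y|<t<\delta/C$. It follows that $\mu_{\rm neg}(D_{3\delta/\epsilon})\ge\delta/C'$ for all small $\delta$. This contradicts (16) and proves (19).

We can now finish the proof of (A). Suppose that $M$ is differentiable at $t$ and that the minimum is attained at a regular point. The function $M-K$ touches $\phi$ from below there, so (19) gives

$$0\le M'-K_t+\tfrac12K_y^2=M'.$$

A set of zero length projects onto a null set of times. Hence, whenever the irregular points have zero length, (13) gives $\phi(t,y_1)\ge M(0)=H(t_1,y_1)$. Letting $t\to t_1$ and using (10), we obtain $\phi=H$. For $B_0\ge0$ this applies to both potentials and to every subsequential limit, which proves (A).

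We turn to (B). By uniqueness the viscous solution is odd. It therefore vanishes at $y=0$, and $B\ge0$ for $y<0$. The preceding argument shows that $M'\ge0$ at almost every time at which the minimum is attained away from $y=0$. Apply (13) starting from the last time at which it is attained at $y=0$, or from time zero if there is no such time. Together with (10), this gives

$$\phi(t,y)=\min\Big\{H(t,y),\ \inf_{0\le s<t}\Big[f(s)+\frac{y^2}{2(t-s)}\Big]\Big\},\qquad f(s)=\phi(s,0).\tag{20}$$

Only the boundary values $f^\pm$ remain to be found.

By the structure theorem and oddness, for almost every $t$ the rescaled truncations at $(t,0)$ converge to those of $-\alpha(t)\operatorname{sign}y$, for some $\alpha(t)\in[-\infty,\infty]$. In the case of vanishing mean oscillation, $\alpha=0$. Let $\omega$ be smooth with compact support in $t>0$, and let $g'$ have compact support. Test $\mu[g]$ on $y<0$ with $\omega\min(1,|y|/h)$ and let $h\to0$. We get

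$$\int\omega(t,0)\,q(\alpha)\,dt=\iint_{y<0}\big[\omega_tg(z)+\omega_yq(z)\big]-\int_{y<0}\omega\,d\mu[g].\tag{21}$$

Take $\omega\ge0$ and $g'=(1+\xi^2)^{1/2}\chi(\xi/n)$, with $g(0)=q(0)=0$. The right side is bounded in $n$, while $q$ is nonnegative and increases to a function at least $|\xi|^3/3$. Thus $\alpha\in L^3_{\rm loc}$, and (21) extends to all $g$ with bounded $g''$. The choices $g=\xi$ and $g=\xi^2/2$, together with the mirror image of (21), give

$$f'=-\tfrac12\alpha^2,\qquad \mu|_{y=0}=\tfrac23\alpha^3\,dt.\tag{22}$$

In particular, if $\alpha\ge0$ almost everywhere, then $\mu_{\rm neg}$ vanishes on the line $y=0$. Almost every point of that line is then regular, and $\phi=H$.

To relate $\alpha^-$ to $\alpha^+$, we compare the solution with a steady current sheet. In the variable $x=-y/\eta\ge0$, steady solutions of (1) satisfy

$$P\tilde v'=c_1-\tfrac12(\tilde v^2+\tilde B^2),\qquad \tilde B'=c_2-\tilde v\tilde B,\qquad \tilde v(0)=\tilde B(0)=0.\tag{23}$$

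For $P\ge1$, take $c_1=P$ and $c_2=k$. The solution is

$$\tilde v=\tanh x,\qquad \tilde B=k\tanh x.$$

Such straight-line profiles are familiar for quadratic fluxes [9]; see also the shock solution in [2].

For $P<1$, take $c_1=c_2=1$. The orbit enters the region $0\le\tilde B\le\tilde v\le\sqrt2$, $\tilde v\tilde B\le1$. It cannot leave this region, because on the four sides

$$\begin{aligned}\tilde B=0:&\quad \tilde B'=1,\\ \tilde v=\tilde B:&\quad(\tilde v-\tilde B)'=(P^{-1}-1)(1-\tilde B^2),\\ \tilde v=\sqrt2:&\quad\tilde v'=-\tilde B^2/(2P),\\ \tilde v\tilde B=1:&\quad(\tilde v\tilde B)'=-\tilde B(\tilde v-\tilde B)^2/(2P).\end{aligned}$$

Hence $\tilde B$ increases to a positive limit. Since $\tilde B''$ is bounded, $\tilde B'\to0$. So $\tilde v$ converges as well, and the limit is the equilibrium $(1,1)$.

Multiplying the amplitude and $x$ by a common factor gives another steady solution. Thus for every $P$ and every $\lambda>0$ we have a steady sheet with

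$$\tilde v>0,\qquad\tilde B>0,\qquad\tilde B_y\le0\qquad\text{for }y<0,$$

such that $(\tilde z^+,\tilde z^-)\to(\lambda,-r\lambda)$ boundedly on $y<0$ as $\eta\to0$.

These sheets are stable under odd perturbations of any size. In (3) we now have $F_1=F_2=0$, and the relevant quadratic form is

$$\mathcal E(V,W)=\int_{-\infty}^0\big[2\nu V_y^2+2\eta W_y^2+\tilde v_y(V^2+W^2)+2\tilde B_yVW\big]dy.$$

If $V$ is smooth, has bounded support and vanishes at $y=0$, then

$$\int\Big[V_y^2+\frac{\tilde v_{yy}}{\tilde v}V^2\Big]dy=\int\tilde v^2\big[(V/\tilde v)_y\big]^2dy\ge0,$$

and similarly for $W$ and $\tilde B$. Apply this to half of each gradient term, discard the other half, and use the steady equations. The terms containing $\tilde v_y$ cancel, leaving

$$\mathcal E(V,W)\ge\int_{-\infty}^0(-\tilde B_y)\,\tilde v\tilde B\Big(\frac V{\tilde v}-\frac W{\tilde B}\Big)^2dy\ge0.\tag{24}$$

Multiply (3) by $\omega^2$ and integrate over $y<0$. There are no boundary terms, and

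$$\iint_{y<0}\big[(\omega^2)_te+(\omega^2)_yQ\big]=\int\mathcal E(\omega V,\omega W)\,dt-2\iint_{y<0}\omega_y^2(\nu V^2+\eta W^2).$$

The last term tends to zero. By (24) and convergence in $L^3_{\rm loc}$, the left side is nonnegative for the limit fields, with $(\tilde z^+,\tilde z^-)=(\lambda,-r\lambda)$. Now use (21) with $g=(\xi-\tilde z^\pm)^2/2$, and shrink the support of $\omega$ towards $y=0$. The integrals against $\mu^\pm$ over $y<0$ tend to zero. Taking first rational $\lambda$, we conclude that for almost every $t$ and all $\lambda\ge0$,

$$(\alpha^+-\lambda)^2(2\alpha^++\lambda)+(\alpha^-+r\lambda)^2(2\alpha^--r\lambda)\ge0.\tag{25}$$

Since $B\ge0$ on the left of the sheet, $\alpha^+\ge\alpha^-$. The choice $\lambda=0$ then gives $\alpha^+\ge0$, so $\phi^+=H^+$ for every $P$. The choice $\lambda=\alpha^+$ gives

$$\alpha^-=-r\alpha^+\qquad\text{or}\qquad\alpha^-\ge\tfrac12r\alpha^+.\tag{26}$$

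For $P\le1$ we have $r=0$. Hence $\alpha^-\ge0$ and $\phi^-=H^-$.

For $P>1$, assume $v_0\le B_0$ on $y<0$. Then $\phi_0^-$ is even and nondecreasing in $|y|$. The same is true of $H^-$, and by (20) of $\phi^-$. Thus $\alpha^-\le0$, and (26) forces $\alpha^-=-r\alpha^+$. By (22), $f^-=r^2f^+=r^2H^+(\cdot,0)$. Inserting this in (20) proves (8).

Finally, take $v_0=0$ and any nonzero, smooth, compactly supported $B_0$ allowed in (B). Then $H^-(t,0)=0$. But $\phi_0^+$ is negative somewhere, so $H^+(t,0)<0$ for large $t$. The limit (8) therefore differs from $H^-$ whenever $P>1$. This completes the proof of (B).

The relation $\alpha^-=-r\alpha^+$ says that the sheet reflects a fraction $r$ of the incident Alfvén amplitude. As an example, let the fluid start at rest with $B_0=-B_*\operatorname{sign}y$, where $B_*>0$. The limit is

$$z^+=-B_*\operatorname{sign}y,\qquad z^-=\operatorname{sign}y\,\max\big\{rB_*,\ \min(|y|/t,\,B_*)\big\}.$$

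Immediately to the left of the sheet,

$$v=\frac{B_*}{k+1},\qquad B=\frac{kB_*}{k+1},\qquad vB=\frac{kB_*^2}{(k+1)^2}.\tag{27}$$

For all $P\le1$ there is equipartition at the sheet, and the flux arriving from each side is annihilated at the rate $B_*^2/4$. For $P>1$ the magnetic energy density exceeds the kinetic one by the factor $2P-1$, and the annihilation is slower. Viscous stress inside the sheet supports part of the magnetic pressure, and this effect survives when the width of the sheet tends to zero.

Several cases remain open. We have not identified the limit for field reversals without symmetry, for super-Alfvénic inflow at a reversal when $P>1$, or when $P$ itself tends to zero. As in [4], the density has been kept constant. Our results concern vanishing dissipation and do not assert that (1) is integrable for $\nu\ne\eta$.

---

[1] E. Hopf, Comm. Pure Appl. Math. **3**, 201 (1950); J. D. Cole, Quart. Appl. Math. **9**, 225 (1951).

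[2] S. Yanase, Phys. Plasmas **4**, 1010 (1997).

[3] J. Fleischer and P. H. Diamond, Phys. Rev. E **58**, R2709 (1998); **61**, 3912 (2000).

[4] P. Olesen, *An integrable version of Burgers equation in "magnetohydrodynamics"*, arXiv:nlin/0304005.

[5] H.-Y. Jin, Z.-A. Wang and L. Xiong, Commun. Math. Sci. **13**, 127 (2015).

[6] V. David and S. Galtier, Phys. Rev. E **103**, 063217 (2021).

[7] S. Bianchini and A. Bressan, Ann. of Math. **161**, 223 (2005).

[8] B. Haspot and A. Jana, arXiv:2407.12766.

[9] E. Isaacson, D. Marchesin and B. Plohr, SIAM J. Math. Anal. **21**, 837 (1990).

[10] D. Bresch and B. Desjardins, Commun. Math. Phys. **238**, 211 (2003).

[11] L. Tartar, in *Nonlinear Analysis and Mechanics: Heriot-Watt Symposium*, Vol. IV (Pitman, 1979), p. 136; F. Murat, J. Math. Pures Appl. **60**, 309 (1981).

[12] C. De Lellis, F. Otto and M. Westdickenberg, Arch. Ration. Mech. Anal. **170**, 137 (2003).

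[13] E. Marconi, arXiv:1909.07257, Secs. 1–2; F. Ancona, E. Marconi and L. Talamini, arXiv:2601.03739, Sec. 2.

[14] L. Ambrosio, N. Fusco and D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems* (Oxford, 2000).

[15] C. De Lellis, F. Otto and M. Westdickenberg, Quart. Appl. Math. **62**, 687 (2004). For bounded weak solutions, concentration of the entropy production on jumps was proved by E. Marconi, arXiv:2004.09932.
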